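\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\dB}{\mathsf B}
\newcommand{\dD}{\mathsf D}
\newcommand{\dN}{\mathsf N}
\newcommand{\dP}{\mathsf P}
\newcommand{\dQ}{\mathsf Q}
\newcommand{\dZ}{\mathsf Z}

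\begin{document}

\title[Exchange of Ritz values]{Exchange of Ritz values and the Knyazev--Argentati conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n\times n$ Hermitian matrix $A$ and a $k$-dimensional subspace determine $k$ real numbers called Ritz values. We show that, when $2k\le n$, the Ritz values of two subspaces can be grouped in pairs so that any of the pairs can be exchanged without altering $A$ or the principal angles. The pairs come from the derivatives of the eigenvalues of a line of Hermitian pencils. From this we obtain the Lidskii type inequality conjectured by Knyazev and Argentati: the absolute changes in the Ritz values are weakly majorised by the spectral spread of $A$ times the sines of the principal angles. We also prove the second half of their conjecture, in which one subspace is invariant and the sines are squared.
\end{abstract}

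\subjclass[2020]{15A42, 15A18, 15A22, 14H50, 65F15}
\keywords{Ritz value, principal angle, spectral spread, derivative, Hermitian pencil, majorisation, Lidskii's theorem}

\maketitle

\section{Introduction}

Let $A$ be an $n\times n$ complex Hermitian matrix with eigenvalues $\lambda_1(A)\ge\cdots\ge\lambda_n(A)$. Let $X$ be an $n\times k$ matrix whose columns form an orthonormal basis of a subspace $\cX$ of $\C^n$. The eigenvalues of $X^*AX$ are called the {\it Ritz values} of $A$ on $\cX$. We list them in decreasing order as
$$\lambda(\cX)=(\lambda_1(\cX),\ldots,\lambda_k(\cX)).$$
These are the approximate eigenvalues produced by the finite element method, by subspace iteration and by Krylov methods. It is therefore important to know how far they can move when $\cX$ is replaced by another $k$-dimensional subspace $\cY$. If $Y$ is an orthonormal basis of $\cY$, the relative position of the two subspaces is described by their {\it principal angles}
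$$\Theta=(\theta_1,\ldots,\theta_k),\qquad \pi/2\ge\theta_1\ge\cdots\ge\theta_k\ge0,$$
whose cosines are the singular values of $X^*Y$.

For nonnegative tuples $x$ and $y$, we write $x\prec_w y$ if for every $m$ the sum of the $m$ largest entries of $x$ is at most the corresponding sum for $y$. Tuples are padded with zeros when necessary, and products and functions of tuples are taken entrywise. The model for bounds of this kind is Lidskii's theorem of 1950. It implies that for Hermitian $A$ and $B$
\begin{equation}\label{lidskii}
|\lambda(A)-\lambda(B)|\prec_w s(A-B),
\end{equation}
where $s(\cdot)$ denotes the singular values in decreasing order. See \cite{bhatia}.

In 2006 Knyazev and Argentati \cite{ka1} proved that
\begin{equation}\label{scalar}
|\lambda(\cX)-\lambda(\cY)|\prec_w\bigl(\lambda_1(A)-\lambda_n(A)\bigr)\sin\Theta.
\end{equation}
Argentati, Knyazev, Paige and Panayotov \cite{akpp} conjectured that $\sin\Theta$ can be replaced by $\sin^2\Theta$ when $\cX$ is invariant under $A$, and proved this with $\sin^2\Theta+\frac12\sin^4\Theta$. These bounds weight every angle by the full width of the spectrum. A finer weight is the {\it spectral spread} $\sigma(A)$, the decreasing tuple given by
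$$\sigma_j(A)=\lambda_j(A)-\lambda_{n+1-j}(A)\ \text{ for } j\le n/2,\qquad \sigma_j(A)=0\ \text{ for } j>n/2.$$
In 2010 Knyazev and Argentati \cite{ka2} conjectured that
\begin{equation}\label{conj1}
|\lambda(\cX)-\lambda(\cY)|\prec_w\sigma(A)\sin\Theta
\end{equation}
for all $\cX$ and $\cY$, and that
\begin{equation}\label{conj2}
|\lambda(\cX)-\lambda(\cY)|\prec_w\sigma(A)\sin^2\Theta\qquad\text{if } A\cX\subseteq\cX.
\end{equation}
They state the conjecture with the spread of the compression of $A$ to $\cX+\cY$. The two formulations are equivalent, since that compression can be taken in place of $A$.

Inequality \eqref{conj2} was proved in \cite{ka2} when $\cX$ belongs to the $k$ largest or the $k$ smallest eigenvalues. The best general results known to us are those of Massey, Stojanoff and Z\'arate \cite{msz2}. By rotating $\cX$ into $\cY$ they obtained \eqref{conj1} and \eqref{conj2} with $\Theta$ in place of $\sin\Theta$. This loses factors of up to $\pi/2$ and $\pi^2/4$, respectively. The next example shows that \eqref{conj1} cannot be reached by writing the two compressions in the bases of principal vectors and using \eqref{lidskii}.

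\begin{example}
Let $X=[e_1\ e_3]$ and $Y=[e_2\ e_3]$, where $e_1,e_2,e_3$ is the standard basis of $\C^3$, and let
$$A=\begin{bmatrix}0&0&1\\0&0&-1\\1&-1&0\end{bmatrix}.$$
Then $X^*Y=\diag(0,1)$ and $\sigma(A)\sin\Theta=(2\sqrt2,0)$. The singular values of $X^*AX-Y^*AY$ are $2$ and $2$, and their sum exceeds $2\sqrt2$. The Ritz values, however, are $\pm1$ on both subspaces.
\end{example}

We prove \eqref{conj1} in Theorem \ref{thm_sin}. In Theorem \ref{thm_sin2} we prove a bound for arbitrary $\cX$ that reduces to \eqref{conj2} when $\cX$ is invariant.

The difficulty in \eqref{conj1} lies in the absolute values. If all the Ritz values move in one direction, the inequality follows from Wielandt's minimax principle. Our main step reduces the general case to this one. We show in Theorem \ref{thm_exchange} and Corollary \ref{cor_sort} that for $2k\le n$ there are subspaces $\cU$ and $\cV$, with {\it the same principal angles} as $\cX$ and $\cY$, such that both $\lambda_i(\cX)$ and $\lambda_i(\cY)$ lie in the interval $[\lambda_i(\cU),\lambda_i(\cV)]$ for every $i$.

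The starting point is the method by which Jain and Mishra \cite{jm} proved a Lidskii type theorem for symplectic eigenvalues. Those numbers are the eigenvalues of a Hermitian pencil. Jain and Mishra move the pencil along a straight line, follow the analytic branches of its eigenvalues, and express their derivatives as quadratic forms in the eigenvectors. We do this for a line of pencils that links the eigenvalues of $A$ to the Ritz values on $\cX$ and $\cY$. We then continue along the line into the range where the pencils are indefinite. There the branches can meet and turn back, but the formula for the derivative still orients them, and each branch that leaves a Ritz value of $\cY$ ends at a Ritz value of $\cX$. Reversing the orientation of a branch exchanges its two ends.

To recover subspaces from the new orientation we adapt the construction of definite determinantal representations of real curves. See Vinnikov \cite{vin}, Helton and Vinnikov \cite{hv}, and Plaumann and Vinzant \cite{pv}.

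Section 2 contains the facts on majorisation that we need and the inequality without absolute values. In Section 3 we introduce the line of pencils and differentiate its eigenvalues. The exchange theorem is proved in Section 4. Section 5 contains the proofs of \eqref{conj1} and \eqref{conj2}, examples of equality, and an application to symplectic eigenvalues. A density statement is proved in the appendix.

\section{Preliminaries}

Inner products are linear in the second variable. The orthogonal projection onto a subspace $\cM$ is denoted by $P_\cM$, and the positive and negative parts of a Hermitian matrix $T$ by $T_+$ and $T_-$.

There are orthonormal bases $\{x_j\}$ of $\cX$ and $\{y_j\}$ of $\cY$ with $\langle x_i,y_j\rangle=\delta_{ij}\cos\theta_j$. The spaces $\operatorname{span}\{x_j,y_j\}$ are mutually orthogonal. Hence the nonzero eigenvalues of $P_\cY-P_\cX$ are the numbers $\pm\sin\theta_j$ with $\theta_j\ne0$. In particular, at most $n/2$ of the angles are nonzero.

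Besides Weyl's monotonicity principle and Cauchy's interlacing theorem, we use the following standard results. See \cite[Chapters II--IV]{bhatia}.
\begin{itemize}
\item[(a)] We have $|\tr ST|\le\sum_j s_j(S)s_j(T)$. By summation by parts, it follows that $|\tr ST|\le\sum_j s_j(S)b_j$ whenever $b$ is decreasing and $s(T)\prec_w b$.
\item[(b)] The eigenvalues of the diagonal blocks of a positive semidefinite block matrix, taken together, are majorised by the eigenvalues of the matrix.
\item[(c)] (Wielandt's principle.) Let $1\le i_1<\cdots<i_m\le k$, and let $\cW_1\subset\cdots\subset\cW_m$ be subspaces of $\cX$ with $\dim\cW_j=i_j$. Then there are orthonormal vectors $x_j\in\cW_j$ such that $\sum_j\langle x_j,Ax_j\rangle\le\sum_j\lambda_{i_j}(\cX)$.
\end{itemize}

\begin{lem}\label{lem_trace}
Let $b$ be a decreasing nonnegative tuple with at most $n/2$ nonzero entries. Let $T$ be an $n\times n$ Hermitian matrix with $\tr T=0$, $\lambda(T_+)\prec_w b$ and $\lambda(T_-)\prec_w b$. Then
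$$\tr AT\le\sum_j\sigma_j(A)b_j.$$
\end{lem}

\begin{proof}
Neither side changes when a scalar is added to $A$. So we may assume that $\lambda_{\lceil n/2\rceil}(A)=0$. Then $\lambda_j(A_+)+\lambda_j(A_-)=\sigma_j(A)$ for $j\le n/2$. By (a),
$$\tr AT\le\tr A_+T_++\tr A_-T_-\le\sum_j\bigl(\lambda_j(A_+)+\lambda_j(A_-)\bigr)b_j.\qedhere$$
\end{proof}

In the next two lemmas we assume that $\theta_1<\pi/2$, and write $P=P_\cX$ and $P^\perp=I-P$. Then $P$ maps $\cY$ bijectively onto $\cX$. For a subspace $\cM$ of $\cY$, put
$$T_\cM=P_\cM-P_{P\cM},\qquad R_\cM=-PT_\cM P,\qquad S_\cM=P^\perp T_\cM P^\perp=P^\perp P_\cM P^\perp.$$
Let $\mu(\cM)$ be the decreasing tuple of eigenvalues of the compression of $P^\perp$ to $\cM$.

\begin{lem}\label{lem_sub}
Let $\cM$ be an $m$-dimensional subspace of $\cY$.
\begin{itemize}
\item[(i)] $\mu_j(\cM)\le\sin^2\theta_j$ for $1\le j\le m$.
\item[(ii)] Apart from zeros, the eigenvalues of $T_\cM$ are $\pm\mu_j(\cM)^{1/2}$.
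\item[(iii)] $R_\cM$ and $S_\cM$ are positive semidefinite. Apart from zeros, each of them has the eigenvalues $\mu_j(\cM)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\mu(\cY)=\sin^2\Theta$, statement (i) follows by interlacing. Write $\mu_j=\mu_j(\cM)$, and choose an orthonormal basis $\{y_j\}$ of $\cM$ with $\langle y_i,P^\perp y_j\rangle=\delta_{ij}\mu_j$. The vectors $x_j=(1-\mu_j)^{-1/2}Py_j$ form an orthonormal basis of $P\cM$, and $\langle x_i,y_j\rangle=\delta_{ij}(1-\mu_j)^{1/2}$. So the principal angles between $\cM$ and $P\cM$ have sines $\mu_j^{1/2}$. This gives (ii). Finally,
$$R_\cM=\sum_j\mu_jx_jx_j^*,\qquad S_\cM=\sum_j(P^\perp y_j)(P^\perp y_j)^*,$$
and the vectors $P^\perp y_j$ are orthogonal with squared norms $\mu_j$. This gives (iii).
\end{proof}

\begin{lem}\label{lem_wielandt}
For every subset $\mathcal I$ of $\{1,\ldots,k\}$ there are subspaces $\cM$ and $\cN$ of $\cY$, both of dimension $|\mathcal I|$, such that
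$$\tr AT_\cN\le\sum_{i\in\mathcal I}\bigl(\lambda_i(\cY)-\lambda_i(\cX)\bigr)\le\tr AT_\cM.$$
\end{lem}

\begin{proof}
Let $\mathcal I=\{i_1<\cdots<i_m\}$. Take an orthonormal eigenbasis of the compression of $A$ to $\cY$, ordered by decreasing eigenvalues, and let $\cY_j$ be the span of its first $i_j$ vectors. By (c) there are orthonormal vectors $x_j\in P\cY_j$ with $\sum_j\langle x_j,Ax_j\rangle\le\sum_j\lambda_{i_j}(\cX)$.

Apply the Gram--Schmidt process to the preimages of $x_1,\ldots,x_m$ in $\cY$. This produces orthonormal vectors $y_j\in\cY_j$, and so $\langle y_j,Ay_j\rangle\ge\lambda_{i_j}(\cY)$. If $\cM$ is their span, then $P\cM$ is the span of the $x_j$. The second inequality follows. The first is the second one for the matrix $-A$ and the set $\{k+1-i:i\in\mathcal I\}$.
\end{proof}

\begin{prop}\label{prop_one}
For any two $k$-dimensional subspaces $\cX,\cY$ and any $m$-element subset $\mathcal I$ of $\{1,\ldots,k\}$,
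$$\sum_{i\in\mathcal I}\bigl(\lambda_i(\cY)-\lambda_i(\cX)\bigr)\le\sum_{j=1}^m\sigma_j(A)\sin\theta_j.$$
\end{prop}

\begin{proof}
Both sides are continuous in $\cY$, so we may assume that $\theta_1<\pi/2$. Take $\cM$ from Lemma \ref{lem_wielandt}. By Lemma \ref{lem_sub}, the matrix $T_\cM$ satisfies the hypotheses of Lemma \ref{lem_trace} with $b=(\sin\theta_1,\ldots,\sin\theta_m)$.
\end{proof}

\section{Eigenvalues of a line of pencils}

In this section $n=2k$. Choose the orthonormal bases $X$ and $Y$ so that
$$X^*Y=C=\diag(c_1,\ldots,c_k),\qquad c_i=\cos\theta_i.$$
Put $A_{11}=X^*AX$, $A_{12}=X^*AY$, $A_{21}=Y^*AX$ and $A_{22}=Y^*AY$. Define
\begin{equation}\label{pencil}
L(z,w)=\begin{bmatrix}w(A_{11}-z)&A_{12}-zC\\A_{21}-zC&A_{22}-z\end{bmatrix},\qquad
G(w)=\begin{bmatrix}wI&C\\C&I\end{bmatrix},
\end{equation}
so that $G=-\partial_zL$. For each real $w$ this is a Hermitian pencil in $z$, and it depends affinely on $w$.

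The polynomial $\chi(z,w)=\det L(z,w)$ has real coefficients, and has degree $2k$ in $z$ and degree $k$ in $w$. It records the Ritz values, the angles and the eigenvalues of $A$. Indeed, the coefficient of $w^k$ is
$$\chi_\infty(z)=\det(A_{11}-z)\det(A_{22}-z),$$
the coefficient of $z^{2k}$ is $\det G(w)=\prod_i(w-c_i^2)$, and
$$L(z,1)=[X\ Y]^*(A-z)[X\ Y].$$
We also have
\begin{equation}\label{wzero}
\chi(z,0)=(-1)^k\det(A_{12}-zC)\det(A_{21}-zC).
\end{equation}
We call the triple $(A,\cX,\cY)$ {\it generic} if
\begin{itemize}
\item[(G1)] $c_1,\ldots,c_k$ are distinct and lie in $(0,1)$;
\item[(G2)] each of $\chi_\infty(z)$, $\chi(z,1)$ and $\chi(z,0)$ has $2k$ simple zeros;
\item[(G3)] $\chi$, $\partial_z\chi$ and $\partial_w\chi$ have no common zero $(z,w)\in\C^2$ with $w\ne0$.
\end{itemize}
The proof of the following proposition is deferred to the appendix.

\begin{prop}\label{prop_dense}
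Every triple $(A,\cX,\cY)$ with $n=2k$ is a limit of generic triples.
\end{prop}

Fix a generic triple, and let $\Gamma$ be the closure of the curve $\chi=0$ in $\mathbb P^1\times\mathbb P^1$. The point $(\infty,\infty)$ is not on $\Gamma$, because the coefficient of $z^{2k}w^k$ in $\chi$ is $1$. By (G1) and (G2), the curve is nonsingular where $z=\infty$, $w=\infty$ or $w=0$. By (G3) it is nonsingular elsewhere. A curve in $\mathbb P^1\times\mathbb P^1$ with both degrees positive is connected. Thus $\Gamma$ is a compact connected Riemann surface, on which $z$ and $w$ are meromorphic functions of degrees $k$ and $2k$.

Complex conjugation $x\mapsto\bar x$ acts on $\Gamma$. Its fixed points are the {\it real points}, and they form a finite union $\Gamma_\R$ of disjoint circles. For a meromorphic function $f$ put $f^*(x)=\overline{f(\bar x)}$. We say that $f$ and the differential $f\,dz$ are {\it real} if $f^*=f$.

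We use the following finite subsets of $\Gamma$, and regard each of them also as a divisor:
\begin{align*}
\dP&=\{(\lambda_i(\cX),\infty):1\le i\le k\},&
\dQ&=\{(\lambda_i(\cY),\infty):1\le i\le k\},\\
\dZ&=\{\zeta_i=(\infty,c_i^2):1\le i\le k\},&
\dB&=\{b_j=(\lambda_j(A),1):1\le j\le 2k\},\\
\dN&=\{(\nu,0):\det(A_{12}-\nu C)=0\}.
\end{align*}
The zeros of the two determinants in \eqref{wzero} are conjugates of each other. So by (G2) the set $\dN$ has $k$ points and is disjoint from $\overline\dN$. In particular, $w$ has no zero on $\Gamma_\R$. Counting degrees, we see that the polar divisor of $z$ is $\dZ$, and that
\begin{equation}\label{divisors}
(w)=\dN+\overline\dN-\dP-\dQ,\qquad (w-1)=\dB-\dP-\dQ.
\end{equation}

Formula \eqref{derivative} below gives the derivative of an eigenvalue $z$ with respect to $w$. It plays the part of the formula for the derivative of a symplectic eigenvalue in \cite{jm}. We write it in a form that remains valid where a branch turns back.

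\begin{thm}\label{thm_derivative}
Let $\eta$ be the real meromorphic differential
$$\eta=\frac{\tr\adj L}{\partial_w\chi}\,dz$$
on $\Gamma$. At a point of $\Gamma_\R$ with $z$ and $w$ finite, the kernel of $L$ is spanned by one unit vector $v=(\xi,\psi)\in\C^k\oplus\C^k$. At such a point $\eta$ has neither a zero nor a pole, and
\begin{equation}\label{derivative}
\eta=\frac{dz}{\langle\xi,(A_{11}-z)\xi\rangle}=\frac{dw}{\langle v,G(w)v\rangle},
\end{equation}
each expression being valid when its denominator is nonzero. Further,
\begin{itemize}
\item[(i)] $\eta/dw>0$ at the points of $\dB$;
\item[(ii)] $\eta$ has a simple pole with positive residue at each point of $\dZ$;
\item[(iii)] $\eta$ has a simple pole at each point of $\dP$, and $w\eta/dw>0$ there;
\item[(iv)] $\eta$ has a double pole at each point of $\dQ$, and $\eta/dw>0$ there.
\end{itemize}
\end{thm}

\begin{proof}
On the finite part of $\Gamma$ the gradient of $\chi$ does not vanish. Hence the differential $dz/\partial_w\chi=-dw/\partial_z\chi$ is holomorphic and has no zero there. Since $d\chi=\tr(\adj L\;dL)$, we also have $\adj L\ne0$, and so the kernel of $L$ is one-dimensional. At a real point $L$ is Hermitian. Therefore $\adj L=\kappa vv^*$, where $\kappa=\tr\adj L$ is real and nonzero. It follows that
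$$\partial_w\chi=\kappa\langle\xi,(A_{11}-z)\xi\rangle,\qquad\partial_z\chi=-\kappa\langle v,G(w)v\rangle.$$
This proves the first assertions and \eqref{derivative}. Since $G(1)$ is positive definite, we get (i).

The order of a meromorphic function at a real point can be found by approaching the point along $\Gamma_\R$. We do this at the remaining points. The equation $Lv=0$ reads
\begin{align}
w(A_{11}-z)\xi+(A_{12}-zC)\psi&=0,\label{row1}\\
(A_{21}-zC)\xi+(A_{22}-z)\psi&=0.\label{row2}
\end{align}
Near a point of $\dZ$ or of $\dP$, the matrix $(A_{22}-z)^{-1}(A_{21}-zC)$ is bounded. For $\dP$ this uses (G2). So by \eqref{row2}, $\|\xi\|$ is bounded away from zero near these points.

Near $\zeta_i$ we have $\langle\xi,(A_{11}-z)\xi\rangle=-z\|\xi\|^2+O(1)$. Hence $-z\eta/dz$ has a finite positive value at $\zeta_i$. The differential $-dz/z$ has a simple pole with residue $1$ there, and (ii) follows.

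Near a point of $\dP$ we have $\langle v,G(w)v\rangle=w\|\xi\|^2+O(1)$. Hence $w\eta/dw$ has a finite positive value at that point. Since $1/w$ is a local coordinate, this gives (iii).

Near a point of $\dQ$ the matrix $(A_{11}-z)^{-1}$ is bounded, and \eqref{row1} gives $\xi=O(1/w)$. Hence $\langle v,G(w)v\rangle\to1$, and $\eta/dw=1$ at that point. Since $dw$ has a double pole there, this gives (iv).
\end{proof}

\begin{cor}\label{cor_arcs}
There are $k$ disjoint closed arcs in $\Gamma_\R$, each joining a point of $\dQ$ to a point of $\dP$, such that $-\infty<w<0$ in the interior of each arc.
\end{cor}

\begin{proof}
A component of the open set $\{x\in\Gamma_\R:-\infty<w(x)<0\}$ is a circle or an open arc. Since $w$ has no real zero, the ends of such an arc are poles of $w$. The $2k$ poles of $w$ are real and simple, so $w$ is negative on exactly one side of each. Thus there are exactly $k$ arcs. Each has two distinct ends, and their closures are disjoint.

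The arcs contain no point of $\dZ$, since $w>0$ on $\dZ$. By Theorem \ref{thm_derivative}, $\eta$ has no zero or pole in the interior of an arc. Orient the arc so that $\eta$ is positive, and use the coordinate $u=1/w$ near its ends. By (iv), near an end in $\dQ$ the differential $\eta$ is a positive multiple of $-du/u^2$. By (iii), near an end in $\dP$ it is a positive multiple of $-du/u$. As $u<0$ on the arc, the orientation points away from an end in $\dQ$ and towards an end in $\dP$. So every arc starts in $\dQ$ and finishes in $\dP$.
\end{proof}

\section{Exchange of Ritz values}

We keep the generic triple and the notation of Section 3. We first reverse the sign of $\eta$ on some of the arcs. The function that does this is provided by a classical theorem of Witt \cite{witt}. We include a short proof of the case that we need.

\begin{lem}\label{lem_sign}
Select any of the arcs in Corollary \ref{cor_arcs}. There is a real meromorphic function $h$ on $\Gamma$ that has a simple pole at the end in $\dP$ and a simple zero at the end in $\dQ$ of each selected arc, has no other zero or pole on $\Gamma_\R$, and is positive on $\Gamma_\R$ outside the selected arcs.
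\end{lem}

\begin{proof}
Choose a smooth function $\varphi:\Gamma_\R\to\R$ that is negative in the interiors of the selected arcs, has simple zeros at their ends, and is positive elsewhere. The four functions
$$\frac1{1+z^2},\qquad\frac z{1+z^2},\qquad\frac1{1+w^2},\qquad\frac w{1+w^2}$$
are real, have no poles on $\Gamma_\R$, and embed $\Gamma_\R$ smoothly in $\R^4$. By the Weierstrass theorem, real polynomials in them approximate $\varphi$ in the $C^1$ norm. After subtracting a small interpolating polynomial, we may assume that the approximant vanishes at the ends of the selected arcs. A sufficiently close approximant $h_1$ then has the same signs and the same simple zeros on $\Gamma_\R$ as $\varphi$.

For $p\in\dP$, the function
$$h_p=\frac{(z-z(p))^2}{1+z^2}+\frac1{1+w^2}$$
is finite and positive on $\Gamma_\R\setminus\{p\}$. It has a zero of order exactly two at $p$, because $1/w$ is a local coordinate there. Take $h=h_1/\prod_ph_p$, where $p$ runs over the ends in $\dP$ of the selected arcs.
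\end{proof}

The next result is a converse of Theorem \ref{thm_derivative}. It produces a pair of subspaces from a differential. We use the residue theorem and the following two facts about a compact Riemann surface of genus $\mathsf g$; see \cite{forster}. The divisor of a nonzero meromorphic differential has degree $2\mathsf g-2$. For every divisor $\dD$, the space $H^0(\dD)$ of meromorphic functions $f$ with $(f)\ge-\dD$ has dimension at least $\deg\dD-\mathsf g+1$.

\begin{prop}\label{prop_converse}
Split $\dP\cup\dQ$ into two sets $\dP'$ and $\dQ'$ of $k$ points each. Let $\omega$ be a real meromorphic differential on $\Gamma$ with no zeros on $\Gamma_\R$. Suppose that its poles on $\Gamma_\R$ are simple poles at the points of $\dZ\cup\dP'$ and double poles at the points of $\dQ'$. Suppose also that $\omega/dw>0$ on $\dB$, and that the residues of $\omega$ on $\dZ$ are positive.

Then there are $k$-dimensional subspaces $\cU$ and $\cV$ of $\C^{2k}$ with principal angles $\theta_1,\ldots,\theta_k$ such that the Ritz values of $A$ on $\cU$ are $z(p)$, $p\in\dP'$, and those on $\cV$ are $z(q)$, $q\in\dQ'$.
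\end{prop}

\begin{proof}
The divisor of $\omega$ is invariant under conjugation. Choosing one point from each conjugate pair of non-real points, we can write
\begin{equation}\label{divomega}
(\omega)=\dD+\overline\dD-\dZ-\dP'-2\dQ',
\end{equation}
where $\dD$ contains no real point. Comparison of degrees gives $\deg\dD=\mathsf g-1+2k$. Define $\cF_r=H^0(\dD+\dD_r)$ for $r=1,2,3,4$, where
$$\dD_1=\overline\dN-\dZ-\dQ',\qquad\dD_2=-\dZ,\qquad\dD_3=-\dN,\qquad\dD_4=-\dQ'.$$
Each $\dD_r$ has degree $-k$, and hence $\dim\cF_r\ge k$. The functions in these spaces have no poles on $\Gamma_\R$.

Let $e_1,\ldots,e_{2k}$ be an orthonormal basis with $Ae_j=\lambda_j(A)e_j$, and let $\rho_j>0$ be the value of $\omega/dw$ at $b_j$. To a function $f$ in any $\cF_r$ we associate the vector
$$\hat f=\sum_{j=1}^{2k}\rho_j^{1/2}f(b_j)\,e_j.$$
Since $w=1$ on $\dB$, for every integer $l$ and for $\epsilon\in\{0,1\}$ we have
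\begin{equation}\label{pairing}
\langle\hat g,A^\epsilon\hat f\rangle=\sum_{j=1}^{2k}\Res_{b_j}\bigl(z^\epsilon\,\Omega_l\bigr),\qquad\text{where }\ \Omega_l=\frac{w^lfg^*\omega}{w-1}.
\end{equation}
Let $f\in\cF_r$ and $g\in\cF_s$. By \eqref{divisors} and \eqref{divomega}, $(\Omega_l)\ge-\dB+\mathsf E$, where
$$\mathsf E=-\dD_r-\overline{\dD_s}-\dZ-\dQ'+l(\dN+\overline\dN-\dP'-\dQ').$$
We need the following seven cases.
$$\begin{array}{c|ccccccc}
(r,s)&(1,1)&(2,2)&(3,1)&(4,2)&(3,3)&(4,4)&(3,4)\\ \hline
l&1&0&0&0&-1&0&0\\
\mathsf E&\dZ-\dP'&\dZ-\dQ'&0&0&\dP'-\dZ&\dQ'-\dZ&\dN-\dZ
\end{array}$$
By the residue theorem, the sum in \eqref{pairing} is the negative of the sum of the residues outside $\dB$. Put
$$\alpha_p=-\Res_p\frac{w\,\omega}{w-1},\qquad\beta_q=-\Res_q\frac{\omega}{w-1},\qquad\gamma_i=\frac{\Res_{\zeta_i}\omega}{1-c_i^2}$$
for $p\in\dP'$, $q\in\dQ'$ and $1\le i\le k$. All the poles occurring here are simple, and $\gamma_i>0$.

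In the first two cases of the table $\Omega_l$ vanishes on $\dZ$, so multiplication by $z$ creates no new pole. Thus for $\epsilon\in\{0,1\}$,
\begin{align}
\langle\hat g,A^\epsilon\hat f\rangle&=\sum_{p\in\dP'}\alpha_p\,z(p)^\epsilon f(p)\overline{g(p)}&&\text{if }(r,s)=(1,1),\label{f1}\\
\langle\hat g,A^\epsilon\hat f\rangle&=\sum_{q\in\dQ'}\beta_q\,z(q)^\epsilon f(q)\overline{g(q)}&&\text{if }(r,s)=(2,2).\label{f2}
\end{align}
The other five cases give
\begin{align}
\langle\hat g,\hat f\rangle&=0&&\text{if }(r,s)=(3,1)\text{ or }(4,2),\label{f3}\\
\langle\hat g,\hat f\rangle&=\sum_i\gamma_ic_i^{-2}f(\zeta_i)\overline{g(\zeta_i)}&&\text{if }(r,s)=(3,3),\label{f4}\\
\langle\hat g,\hat f\rangle&=\sum_i\gamma_i\,f(\zeta_i)\overline{g(\zeta_i)}&&\text{if }(r,s)=(4,4)\text{ or }(3,4).\label{f5}
\end{align}

We claim that $f\mapsto\hat f$ is injective on each $\cF_r$. Suppose that $\hat f=0$, that is, $f$ vanishes on $\dB$. By \eqref{divisors}, the function $f_1=f/(w-1)$ lies in $\cF_r$ and vanishes on $\dP'\cup\dQ'$. If $r=1$ or $2$, then \eqref{f1} or \eqref{f2} shows that $\hat f_1=0$. If $r=3$ or $4$, then \eqref{f4} or \eqref{f5} and the positivity of the $\gamma_i$ show that $f$ vanishes on $\dZ$. So does $f_1$, and the same formula gives $\hat f_1=0$. The argument can therefore be repeated indefinitely. Hence $f$ vanishes to infinite order at $b_1$, and $f=0$.

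Now consider the maps that evaluate $\cF_1$ on $\dP'$, $\cF_2$ on $\dQ'$, and $\cF_3$ and $\cF_4$ on $\dZ$. If $f$ is in the kernel of one of them, then $\hat f=0$ by the formulas above, and so $f=0$. Since $\dim\cF_r\ge k$, each of the four maps is an isomorphism onto $\C^k$. In each $\cF_r$ take the basis that corresponds to the standard basis of $\C^k$.

Let $\cU$ and $\cV$ be the images of $\cF_1$ and $\cF_2$ under $f\mapsto\hat f$. Both have dimension $k$. By \eqref{f1}, the chosen basis of $\cF_1$ goes to an orthogonal basis of $\cU$ in which the compression of $A$ is diagonal, with eigenvalues $z(p)$, $p\in\dP'$. In the same way, \eqref{f2} gives the Ritz values on $\cV$.

By \eqref{f3} and a count of dimensions, the images of $\cF_3$ and $\cF_4$ are $\cU^\perp$ and $\cV^\perp$. Let $\{f_i\}$ and $\{g_i\}$ be the chosen bases of $\cF_3$ and $\cF_4$. By \eqref{f4} and \eqref{f5},
$$\langle\hat f_i,\hat f_j\rangle=\delta_{ij}\gamma_ic_i^{-2},\qquad\langle\hat g_i,\hat g_j\rangle=\langle\hat g_i,\hat f_j\rangle=\delta_{ij}\gamma_i.$$
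So the principal angles between $\cU^\perp$ and $\cV^\perp$ have cosines $c_1,\ldots,c_k$. Since $P_\cU-P_\cV=P_{\cV^\perp}-P_{\cU^\perp}$, the same is true for $\cU$ and $\cV$.
\end{proof}

We can now prove the exchange theorem. Here the triple need not be generic.

\begin{thm}\label{thm_exchange}
Let $A$ be an $n\times n$ Hermitian matrix, and let $\cX$ and $\cY$ be $k$-dimensional subspaces of $\C^n$, where $2k\le n$. There is a permutation $\tau$ of $\{1,\ldots,k\}$ with the following property. For every subset $\mathcal I$ of $\{1,\ldots,k\}$ there are $k$-dimensional subspaces $\cU$ and $\cV$ of $\C^n$ such that
\begin{itemize}
\item[(i)] $\cU$ and $\cV$ have the same principal angles as $\cX$ and $\cY$;
\item[(ii)] the Ritz values on $\cU$ are $\lambda_i(\cX)$, $i\notin\mathcal I$, and $\lambda_{\tau(i)}(\cY)$, $i\in\mathcal I$;
\item[(iii)] the Ritz values on $\cV$ are $\lambda_{\tau(i)}(\cY)$, $i\notin\mathcal I$, and $\lambda_i(\cX)$, $i\in\mathcal I$.
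\end{itemize}
\end{thm}

\begin{proof}
By compressing $A$ to a $2k$-dimensional subspace that contains $\cX+\cY$, we may assume that $n=2k$.

First let the triple be generic. Define $\tau$ by requiring that the $i$th arc of Corollary \ref{cor_arcs} join $(\lambda_{\tau(i)}(\cY),\infty)$ to $(\lambda_i(\cX),\infty)$. Select the arcs with $i\in\mathcal I$, take $h$ from Lemma \ref{lem_sign}, and put $\omega=h\eta$. Let $\dP'$ and $\dQ'$ be obtained from $\dP$ and $\dQ$ by exchanging the two ends of each selected arc.

By Theorem \ref{thm_derivative}, $\omega$ has simple poles on $\dZ\cup\dP'$, double poles on $\dQ'$, and no other real zeros or poles. The points of $\dB$ and $\dZ$ lie outside the arcs, because $w$ is finite and positive there. So $h>0$ at these points, and $\omega$ inherits properties (i) and (ii) of Theorem \ref{thm_derivative}. Proposition \ref{prop_converse} now gives $\cU$ and $\cV$.

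In general, use Proposition \ref{prop_dense} to choose a sequence of generic triples converging to $(A,\cX,\cY)$. Pass to a subsequence along which $\tau$ is constant. The Grassmannian is compact, so for each $\mathcal I$ the corresponding subspaces converge along a further subsequence. Ritz values and principal angles are continuous, and hence the limits satisfy (i)--(iii).
\end{proof}

\begin{cor}\label{cor_sort}
Let $2k\le n$. There are $k$-dimensional subspaces $\cU$ and $\cV$, with the same principal angles as $\cX$ and $\cY$, such that for all $i$
$$\lambda_i(\cU)\le\min\{\lambda_i(\cX),\lambda_i(\cY)\},\qquad\lambda_i(\cV)\ge\max\{\lambda_i(\cX),\lambda_i(\cY)\}.$$
\end{cor}

\begin{proof}
Take $\mathcal I=\{i:\lambda_i(\cX)>\lambda_{\tau(i)}(\cY)\}$ in Theorem \ref{thm_exchange}. Then $\cU$ receives the smaller number of each pair and $\cV$ the larger. An entrywise inequality between two tuples is preserved when both are put in decreasing order.
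\end{proof}

\section{Lidskii type theorems for Ritz values and other applications}

\begin{thm}\label{thm_sin}
Let $A$ be an $n\times n$ Hermitian matrix, and let $\cX$ and $\cY$ be subspaces of $\C^n$ of the same dimension $k$, with principal angles $\Theta$. Then
$$|\lambda(\cX)-\lambda(\cY)|\prec_w\sigma(A)\sin\Theta.$$
\end{thm}

\begin{proof}
If $n<2k$, replace $A$ by $A\oplus aI_{2k-n}$ with $a=\lambda_{\lceil n/2\rceil}(A)$. This changes neither the Ritz values, nor the angles, nor any $\sigma_j(A)$. So we may assume that $2k\le n$.

Let $\cU$ and $\cV$ be given by Corollary \ref{cor_sort}, and apply Proposition \ref{prop_one} to them. For every $m$-element subset $\mathcal I$ of $\{1,\ldots,k\}$ we get
$$\sum_{i\in\mathcal I}|\lambda_i(\cX)-\lambda_i(\cY)|\le\sum_{i\in\mathcal I}\bigl(\lambda_i(\cV)-\lambda_i(\cU)\bigr)\le\sum_{j=1}^m\sigma_j(A)\sin\theta_j.\qedhere$$
\end{proof}

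We turn to \eqref{conj2}, for which the results of Section 2 suffice. The failure of $\cX$ to be invariant is measured by the {\it residual} $E=(I-P_\cX)AP_\cX$. Other majorisation bounds involving residuals are given in \cite{zk} and \cite{msz1}. Unlike the one below, they have the cosines of the angles in the denominator.

\begin{thm}\label{thm_sin2}
Under the hypotheses of Theorem \ref{thm_sin},
$$|\lambda(\cX)-\lambda(\cY)|\prec_w\sigma(A)\sin^2\Theta+2s(E)\sin\Theta.$$
In particular, if $\cX$ is invariant under $A$, then
$$|\lambda(\cX)-\lambda(\cY)|\prec_w\sigma(A)\sin^2\Theta.$$
\end{thm}

\begin{proof}
By continuity in $\cY$ we may assume that $\theta_1<\pi/2$. We use the notation of Lemma \ref{lem_sub}. Let $\mathcal I$ be a set of $m$ indices. Let $\mathcal I_+$ consist of those $i\in\mathcal I$ for which $\lambda_i(\cY)\ge\lambda_i(\cX)$, and put $\mathcal I_-=\mathcal I\setminus\mathcal I_+$. Use the upper bound of Lemma \ref{lem_wielandt} for $\mathcal I_+$ and the lower bound for $\mathcal I_-$. We obtain subspaces $\cM$ and $\cN$ of $\cY$ with $\dim\cM+\dim\cN=m$ such that
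\begin{equation}\label{two}
\sum_{i\in\mathcal I}|\lambda_i(\cX)-\lambda_i(\cY)|\le\tr AT,\qquad T=T_\cM-T_\cN.
\end{equation}
Let $\cW=\cM+\cN$, so that $\dim\cW\le m$. Put $T_0=PTP+P^\perp TP^\perp$. Then $\tr T_0=0$ and
\begin{equation}\label{split}
\tr AT=\tr AT_0+2\operatorname{Re}\tr\bigl(E^*P^\perp TP\bigr).
\end{equation}

Since $P_\cM-P_\cN\le P_{\cW\ominus\cN}$, we have
$$T_0=(R_\cN-R_\cM)+(S_\cM-S_\cN)\le R_\cN+S_{\cW\ominus\cN}.$$
The last two matrices are positive semidefinite, and have their ranges in $\cX$ and $\cX^\perp$, respectively. By Lemma \ref{lem_sub}(iii), the nonzero eigenvalues of their sum are the nonzero entries of $\mu(\cN)$ and $\mu(\cW\ominus\cN)$. These two tuples are the eigenvalues of the diagonal blocks of the compression of $P^\perp$ to $\cW$. Hence Weyl's monotonicity principle, (b) and Lemma \ref{lem_sub}(i) give
$$\lambda\bigl((T_0)_+\bigr)\prec_w\mu(\cW)\prec_w(\sin^2\theta_1,\ldots,\sin^2\theta_m).$$
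Interchanging $\cM$ and $\cN$, we get the same bound for $(T_0)_-$. By Lemma \ref{lem_trace},
\begin{equation}\label{diagonal}
\tr AT_0\le\sum_{j=1}^m\sigma_j(A)\sin^2\theta_j.
\end{equation}

Next, $P^\perp TP=P^\perp P_\cW(P_\cM-P_\cN)P$ and $\|P_\cM-P_\cN\|\le1$. So this matrix has rank at most $m$, and
$$s_j(P^\perp TP)\le s_j(P^\perp P_\cW)=\mu_j(\cW)^{1/2}\le\sin\theta_j.$$
By (a), the last term in \eqref{split} is at most $2\sum_{j=1}^ms_j(E)\sin\theta_j$. Together with \eqref{two} and \eqref{diagonal}, this proves the theorem.
\end{proof}

Both \eqref{conj1} and \eqref{conj2} are sharp. Equality in the sum of all $k$ terms is attained for every $A$ and for every possible tuple of angles.

\begin{example}
Let $\{e_j\}$ be an orthonormal basis with $Ae_j=\lambda_j(A)e_j$. Let $\Theta$ have exactly $r$ nonzero entries, where $r\le\min\{k,n-k\}$. For $j\le r$ put
$$u_j(t)=(\sin t)\,e_j+(\cos t)\,e_{n+1-j}.$$
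Let $\cX$ be spanned by the vectors $u_j(t_j)$ and $e_{r+1},\ldots,e_k$. Let $\cY$ be spanned by the vectors $u_j(t_j+\theta_j)$ and $e_{r+1},\ldots,e_k$. The principal angles are $\Theta$, and
$$\sum_{i=1}^k\bigl(\lambda_i(\cY)-\lambda_i(\cX)\bigr)=\sum_{j=1}^r\sigma_j(A)\sin\theta_j\,\sin(2t_j+\theta_j).$$
The choice $t_j=\pi/4-\theta_j/2$ gives equality in \eqref{conj1} for the full sum. The choice $t_j=0$ makes $\cX$ invariant and does the same for \eqref{conj2}.
\end{example}

\begin{rem}
Both theorems can be applied to the compression of $A$ to $\cX+\cY$. They therefore hold, with the spread and the residual of that compression, for two subspaces of the same finite dimension in the form domain of any self-adjoint operator. They also hold for real symmetric matrices and real subspaces, by complexification. By Ky Fan's dominance theorem, they give the corresponding inequalities for every symmetric gauge function.
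\end{rem}

Our last application is to symplectic eigenvalues. Let
$$J_n=\begin{bmatrix}O&I_n\\-I_n&O\end{bmatrix}.$$
For a $2n\times2n$ real positive definite matrix $B$, the eigenvalues of $\imath B^{1/2}J_nB^{1/2}$ are $\pm d_j(B)$, where $d_1(B)\le\cdots\le d_n(B)$ are the symplectic eigenvalues of $B$. See \cite{jm}.

\begin{cor}
Let $B$ be as above, and let $M$ and $N$ be $2n\times2k$ real matrices with $M^TJ_nM=N^TJ_nN=J_k$. Let $\theta_1\ge\cdots\ge\theta_{2k}$ be the principal angles between the ranges of $B^{1/2}M$ and $B^{1/2}N$. Then for every $m$-element subset $\mathcal I$ of $\{1,\ldots,k\}$,
$$\sum_{i\in\mathcal I}\left|\frac1{d_i(M^TBM)}-\frac1{d_i(N^TBN)}\right|\le\sum_{j=1}^{\min\{2m,n\}}\frac{\sin\theta_j}{d_j(B)}.$$
\end{cor}

\begin{proof}
The Hermitian matrix $A=\imath B^{-1/2}J_nB^{-1/2}$ has the eigenvalues $\pm1/d_j(B)$. So $\sigma_j(A)=2/d_j(B)$ for $j\le n$. The columns of $X=B^{1/2}M(M^TBM)^{-1/2}$ are orthonormal, and
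$$X^*AX=\imath(M^TBM)^{-1/2}J_k(M^TBM)^{-1/2}.$$
Hence the Ritz values of $A$ on the range of $B^{1/2}M$ are $\pm1/d_i(M^TBM)$. The same holds for $N$. Each term on the left of the asserted inequality therefore occurs twice among the absolute differences of the Ritz values. Apply Theorem \ref{thm_sin} to these $2m$ differences and divide by two.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop_dense}}

The numbers $c_i^2$ are the eigenvalues of $K=X^*P_\cY X$. Condition (G1) says that $\det K$, $\det(I-K)$ and the discriminant of the characteristic polynomial of $K$ are nonzero. These are real analytic functions of $\cY$ on the connected Grassmannian, and none of them vanishes identically. So (G1) holds after an arbitrarily small change of $\cY$.

Fix such a pair of subspaces and their bases $X$ and $Y$. Then $[X\ Y]$ is invertible, and
$$A\mapsto H=[X\ Y]^*A[X\ Y]=\begin{bmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{bmatrix}$$
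is a linear bijection of the space of Hermitian matrices. It suffices to show that (G2) and (G3) each hold on an open dense set of Hermitian $H$.

The three polynomials in (G2) have degree $2k$, and their leading coefficients are nonzero and independent of $H$. Their discriminants are polynomials in the real and imaginary parts of the entries of $H$. None of these vanishes identically. For $\chi_\infty$, choose $A_{11}\oplus A_{22}$ with distinct eigenvalues. For $\chi(z,1)$, choose $A$ with distinct eigenvalues. For $\chi(z,0)$, choose $A_{12}=\imath\diag(1,\ldots,k)\,C$. So (G2) holds on an open dense set.

For (G3), let $H$ range over the space $\mathbb M$ of all $2k\times2k$ complex matrices, and define $L$ and $\chi$ by \eqref{pencil}. For fixed $z$ and $w\ne0$, the map $H\mapsto L(z,w)$ is an affine bijection of $\mathbb M$. Hence $(H,z,w)\mapsto L(z,w)$ is a submersion on the set where $w\ne0$.

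The parametric transversality theorem \cite[Chapter 2]{gp} says that if a smooth family of maps is jointly a submersion, then almost every member of the family is transversal to any given submanifold. So for almost every $H\in\mathbb M$, the map $(z,w)\mapsto L(z,w)$ on $\C\times(\C\setminus\{0\})$ is transversal to each of the manifolds of matrices of fixed rank. The matrices of corank $r$ have complex codimension $r^2$. Thus this map misses all matrices of corank at least two. At a matrix of corank one, the differential of the determinant is nonzero, and its kernel is the tangent space to the manifold of such matrices. Transversality therefore means that the gradient of $\chi$ is nonzero wherever $\chi=0$. This is (G3).

The set of $H\in\mathbb M$ for which (G3) fails thus has measure zero. It is the projection of a set defined by polynomial equations and the condition $w\ne0$, so it is constructible by Chevalley's theorem. A constructible set of measure zero lies in the zero set of a nonzero complex polynomial. The Hermitian matrices are a real form of $\mathbb M$, so this polynomial does not vanish identically on them. Hence (G3) holds on an open dense set of Hermitian matrices. \qed

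\end{document}
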